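\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\renewcommand{\labelenumi}{\theenumi)}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{nn}[theorem]{}
\newtheorem{org}[theorem]{Organization of the paper}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Hom}{\operatorname{Hom}}
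\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\wK}{\widetilde{K}_{0}}

\title{Secondary Euler characteristic and finiteness of Jiang spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a finitely dominated space whose fundamental group is equal to its Gottlieb subgroup, we compute its Wall finiteness obstruction, modulo Swan modules, from its mod $p$ Betti numbers. We then determine exactly which elements of the projective class group are obstructions of such spaces. For $p$-groups these are only the Swan modules, which were realized by L\"uck and M\"uller. In general there are further classes, for example for the cyclic group of order $15$.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

All spaces in this paper are connected and have the homotopy type of CW complexes. The Gottlieb group $G_{1}(X)\subseteq\pi_{1}X$ consists of the loops traced by the basepoint during homotopies from the identity map of $X$ to itself \cite{Got}. A space $X$ is a \emph{Jiang space} if $G_{1}(X)=\pi_{1}X$. Examples include H-spaces, lens spaces, and quotients of Lie groups by connected subgroups. These spaces play a basic role in fixed point theory \cite{Jiang}. Every Jiang space is simple, and so its fundamental group is abelian.

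To a finitely dominated space $X$ with fundamental group $\pi$ Wall \cite{Wall} associated an element $w(X)\in\wK(\Z\pi)$, which vanishes if and only if $X$ is homotopy equivalent to a finite complex. Every element of $\wK(\Z\pi)$ occurs in this way. The situation changes if we restrict the action of $\pi$ on the universal cover. Mislin \cite{Mis} showed that $w(X)=0$ if $X$ is nilpotent and $\pi$ is infinite. For nilpotent $X$ and finite $\pi$, Mislin and Varadarajan \cite{MV} proved that $w(X)$ lies in the kernel group $D(\Z\pi)$, i.e. that it vanishes over a maximal order. Realization of obstructions by nilpotent and by simple spaces was studied in \cite{Mis2} and \cite{ELP}.

For a finite abelian group $\pi$ let $J(\pi)\subseteq \wK(\Z\pi)$ be the set of obstructions of finitely dominated Jiang spaces with fundamental group $\pi$. Motivated by the finiteness problem for H-spaces (see \cite{Not}), L\"uck and M\"uller \cite{LM} showed that $J(\pi)$ contains the Swan subgroup $\Sw(\pi)$. Thus
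\begin{equation}
\label{BOUNDS}
\Sw(\pi)\subseteq J(\pi)\subseteq D(\Z\pi)
\end{equation}
The outer groups can be far apart. For example, $\Sw(\pi)=0$ for every cyclic group, while $D(\Z\pi)$ is usually non-zero. As far as we know the problem of determining $J(\pi)$ has remained open, and it was not known whether a finitely dominated Jiang space with a cyclic fundamental group must be finite. Our goal is to settle both questions.

Let $I\subseteq\Z\pi$ be the augmentation ideal, let $N=\sum_{g\in\pi}g$, and let $\Gamma=\Z\pi/(N)$. The Swan subgroup is the kernel of the natural epimorphism
$$\rho\colon \wK(\Z\pi)\to\Pic(\Gamma)$$
Denote by $\CC(\pi)$ the set of primes $p$ such that the Sylow $p$-subgroup $P$ of $\pi$ is non-trivial and cyclic. For such $p$ the ideal
$$\fl_{p}=I\Gamma+|P|\,\Gamma$$
of $\Gamma$ is invertible (\ref{LOCAL NN}). We have:

\begin{theorem}
\label{MAIN1}
Let $\pi$ be a finite abelian group. An element $x\in\wK(\Z\pi)$ belongs to $J(\pi)$ if and only if $\rho(x)$ is an integral linear combination of the classes $[\fl_{p}]$ with $p\in\CC(\pi)$.
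\end{theorem}

The coefficients of this combination can be read off from homology. Define the \emph{secondary Euler characteristic} of $X$ at a prime $p$ by
$$\chi'_{p}(X)=\sum_{i}(-1)^{i-1}\,i\,\dim H_{i}(X;\F_{p})$$
This is the derivative at $-1$ of the mod $p$ Poincar\'e polynomial of $X$. One half of Theorem \ref{MAIN1} comes from the following formula.

\begin{theorem}
\label{MAIN2}
If $X$ is a finitely dominated Jiang space with a finite fundamental group $\pi$ then
\begin{equation}
\label{FORMULA}
\rho(w(X))=-\sum_{p\in\CC(\pi)}\chi'_{p}(X)\,[\fl_{p}]
\end{equation}
Moreover, $\chi'_{p}(X)=0$ if the Sylow $p$-subgroup of $\pi$ is not cyclic.
\end{theorem}

The other half comes from the fact that the numbers in \eqref{FORMULA} are unrestricted:

\begin{theorem}
\label{MAIN3}
Let $\pi$ be a finite abelian group, let $a_{p}\in\Z$ for $p\in\CC(\pi)$, and let $x\in\wK(\Z\pi)$ satisfy $\rho(x)=-\sum_{p}a_{p}[\fl_{p}]$. There exists a finitely dominated Jiang space $X$ such that $\pi_{1}X=\pi$, $w(X)=x$, and $\chi'_{p}(X)=a_{p}$ for all $p\in\CC(\pi)$.
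\end{theorem}

As a consequence, the lower bound in \eqref{BOUNDS} is sharp for groups of prime power order, but not in general.

\begin{corollary}
\label{COR1}
If $\pi$ is an abelian $p$-group then $J(\pi)=\Sw(\pi)$. If $\pi$ is an abelian group of odd order, then all finitely dominated Jiang spaces with fundamental group $\pi$ are homotopy finite if and only if $\pi$ is cyclic of prime power order.
\end{corollary}

\begin{corollary}
\label{COR2}
Let $X$ be a finitely dominated Jiang space with a finite fundamental group $\pi$, and let $p,q$ be odd primes dividing $|\pi|$. If $X$ is homotopy finite then
\begin{equation}
\label{CONG}
\sum_{i \text{ odd}}\dim H_{i}(X;\F_{p})\equiv\sum_{i \text{ odd}}\dim H_{i}(X;\F_{q})\pmod 2
\end{equation}
For $\pi=\Z/15$ and $\{p,q\}=\{3,5\}$ this congruence is also sufficient for finiteness, and there are finitely dominated Jiang spaces for which it fails.
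\end{corollary}

The proof of Theorem \ref{MAIN2} has a parallel in the argument that Badzioch and Dorabia{\l}a \cite{BD} used to construct the secondary transfer of a unipotent bundle. They write the chain complex of the total space as Brown's twisted tensor product \cite{Brown} and use unipotency to remove the twisting. As a result the fiber contributes only through its Euler characteristic, in a preferred way, and this gives a formula for torsion.

In our setting the Gottlieb condition provides a preferred rational trivialization of the obstruction over $\Gamma$, and $\rho(w(X))$ is the resulting torsion. If $X$ were a circle bundle with the fiber representing $t\in\pi$, its chain complex would be a twisted tensor product of the chains on the circle and on the base $B$. Its torsion would then be $(t-1)^{\chi(B)}$. A Jiang space need not fiber in this way. We show, however, that after completing at $p$ and passing to a suitable quotient ring its chain complex still has such a structure, up to an invertible factor. The Euler characteristic of the missing base is $\chi'_{p}(X)$. The new obstructions appear because this number can depend on $p$.

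\begin{note}
Computing finiteness obstructions one prime at a time by means of Reidemeister torsion is an established method; see \cite{Mis} and \cite{ELP}. Our examples are built with Zabrodsky's mixing of homotopy types \cite{Zab}. The sign that we use in Lemma \ref{SIGN} is the classical device for detecting $2$-torsion in class groups of cyclic groups. The real analog of $\chi'_{p}$ appears, up to sign, in the theory of analytic torsion \cite{BL}.
\end{note}

\begin{org}
Section \ref{SETUP} reviews class groups and torsion. In Section \ref{ODD} we prove a lemma of linear algebra that produces the base of the circle bundle mentioned above. In Section \ref{TWISTED} we use it to compute torsion at a single prime, and in Section \ref{OBSTR} we prove Theorem \ref{MAIN2}. Theorems \ref{MAIN3} and \ref{MAIN1} are proved in Section \ref{REAL}, and the corollaries in Section \ref{CYCLIC}. The appendix collects the facts on localization that we use.
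\end{org}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Technical setup}
\label{SETUP}

Throughout the paper $\pi$ is a finite abelian group and $\Z_{p}$ is the ring of $p$-adic integers. By a perfect complex we mean a bounded chain complex of finitely generated projective modules.

\begin{nn}
\label{SWAN NN}
The ring $\Z\pi$ is commutative, noetherian, one-dimensional, and has no non-trivial idempotents. Therefore the determinant gives an isomorphism $\wK(\Z\pi)\cong\Pic(\Z\pi)$. This ring is the pullback of $\Z\to\Z/|\pi|\leftarrow\Gamma$, and the Mayer--Vietoris sequence of the pullback \cite{Milnor} gives an exact sequence
$$(\Z/|\pi|)^{\times}\longrightarrow\wK(\Z\pi)\overset{\rho}{\longrightarrow}\Pic(\Gamma)\longrightarrow 0$$
The image of the first map is the Swan subgroup $\Sw(\pi)$. It consists of the classes of the projective ideals $k\Z\pi+I$, where $k>0$ is prime to $|\pi|$. We will use two facts about it: $\Sw(\pi)=0$ if $\pi$ is cyclic \cite{Swan}, and $\Sw(\Z/p\times\Z/p)\neq0$ if $p$ is odd \cite{Ullom}.
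\end{nn}

\begin{nn}
\label{LOCAL NN}
For a prime $p$ write $\pi=P\times P'$, where $P$ is the Sylow $p$-subgroup. Let $N_{P}$ be the sum of the elements of $P$, and let $\varepsilon=|P'|^{-1}\sum_{g\in P'}g\in\Z_{p}\pi$. The idempotent $\varepsilon$ gives a decomposition
\begin{equation}
\label{DECOMP}
\Gamma\otimes\Z_{p}=\Gamma_{P}\times\Gamma',\qquad \Gamma_{P}=\Z_{p}P/(N_{P}),\qquad \Gamma'=(1-\varepsilon)\Z_{p}\pi
\end{equation}
Since $1-\varepsilon=|P'|^{-1}\sum_{g\in P'}(1-g)$, the ideal $I$ generates the unit ideal of $\Gamma'$. If $P$ is trivial then $\Gamma_{P}=0$.

Assume that $P$ is non-trivial and cyclic, with a generator $t$. In $\Gamma_{P}$ the element $t-1$ divides $|P|$, and so it is not a zero divisor. The ideal $\fl_{p}$ generates the ideal $(t-1)$ of $\Gamma_{P}$, the unit ideal of $\Gamma'$, and the unit ideal of $\Gamma\otimes\Z_{q}$ for each $q\neq p$. In particular $\fl_{p}$ is invertible.
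\end{nn}

\begin{nn}
\label{TORSION NN}
Let $\Lambda$ be a quotient of $\Z\pi$ or of $\Z_{p}\pi$ that is torsion free as an abelian group. Let $(A,d)$ be a perfect complex over $\Lambda$ such that $A\otimes\Q$ is acyclic, and let $h$ be a contraction of $A\otimes\Q$. Then $d+h$ is an isomorphism from the odd part of $A\otimes\Q$ to its even part. Its determinant $\tau(A)$ does not depend on $h$, and it generates $\Det(A)\otimes\Q$, where
$$\Det(A)=\Hom_{\Lambda}(\det A_{\rm odd},\det A_{\rm even})$$
We define an invertible fractional ideal $\ft(A)$ of $\Lambda$ by
$$\Lambda\cdot\tau(A)=\ft(A)\cdot\Det(A)$$
If $A$ is free and has a chosen basis then $\tau(A)\in(\Lambda\otimes\Q)^{\times}$ is the usual Reidemeister torsion, and it generates $\ft(A)$.

The ideal $\ft(A)$ commutes with completion and with passage to quotient rings. It is multiplicative for direct sums, and it is the unit ideal if $A$ is contractible. Hence it depends only on the chain homotopy type of $A$. By definition, in $\Pic(\Lambda)$ we have
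\begin{equation}
\label{DET}
[\Det(A)]=-[\ft(A)]
\end{equation}
\end{nn}

\begin{definition}
A perfect complex over a quotient of a commutative group ring is a \emph{Jiang complex} if for each element $g$ of the group multiplication by $g-1$ is chain homotopic to zero.
\end{definition}

This property is preserved by homotopy equivalences, by change of rings, and by passage to direct summands. If the elements $g-1$ generate the unit ideal of the ring then every Jiang complex is contractible. In particular, Jiang complexes over $\Gamma$ are rationally acyclic.

\begin{nn}
\label{CHAINS NN}
Let $X$ be a finitely dominated Jiang space with $\pi_{1}X=\pi$. The chain complex of its universal cover $\widetilde X$ is homotopy equivalent to a perfect complex $C$ over $\Z\pi$, and $w(X)=\sum_{i}(-1)^{i}[C_{i}]$. A homotopy from $\mathrm{id}_{X}$ to itself with trace $g$ lifts to a $\pi$-equivariant homotopy from $\mathrm{id}_{\widetilde X}$ to the deck transformation $g$. Thus $C$ is a Jiang complex. This is the only consequence of the Gottlieb condition needed for Theorem \ref{MAIN2}.
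\end{nn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Odd operators}
\label{ODD}

For a finite dimensional graded vector space $V$ let $f_{V}(s)=\sum_{i}s^{i}\dim V_{i}$. We write $\chi(V)=f_{V}(-1)$ and $\chi'(V)=f_{V}'(-1)$. In the next lemma the operators are not assumed to have square zero. This is essential, since the homotopies provided by the Gottlieb condition come with no coherence.

\begin{lemma}
\label{LINALG}
Let $D$ and $e$ be endomorphisms of $V$ of degrees $-1$ and $+1$ such that $De+eD=1$. Let $V=V^{+}\oplus V^{-}$ be the decomposition for which $\theta=De$ is invertible on $V^{+}$ and nilpotent on $V^{-}$.
\begin{enumerate}
\item The map $e$ sends $V^{-}$ into $V^{+}$, and it sends $V^{+}$ isomorphically onto $V^{-}$.
\item We have $\chi(V)=0$ and $\chi'(V)=\chi(V^{+})$.
\item If $E$ is any endomorphism of degree $-1$ such that $Ee+eE=1$, then the component $E_{+-}\colon V^{-}\to V^{+}$ of $E$ is an isomorphism.
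\end{enumerate}
\end{lemma}

\begin{proof}
1) We have $De^{2}=(1-eD)e=e-e(1-eD)=e^{2}D$. Also
$$\theta-\theta^{2}=De-D(1-De)e=D^{2}e^{2}$$
Since $e^{2}$ is nilpotent and commutes with $D$, the operator $\theta-\theta^{2}$ is nilpotent. So $V^{+}$ and $V^{-}$ are the generalized eigenspaces of $\theta$ for the eigenvalues $1$ and $0$. The identities $e\theta=(1-\theta)e$ and $\theta D=D(1-\theta)$ show that both $e$ and $D$ interchange these spaces. Finally, $De=\theta$ is invertible on $V^{+}$ and $eD=1-\theta$ is invertible on $V^{-}$. Therefore $e\colon V^{+}\to V^{-}$ is both injective and surjective.

2) By part 1) we have $f_{V}(s)=(1+s)f_{V^{+}}(s)$.

3) Let $E_{-+}\colon V^{+}\to V^{-}$ be the opposite component of $E$. Since $e$ interchanges the summands, the relation $Ee+eE=1$ gives the following identity on $V^{+}$:
$$E_{+-}\,e=1-e\,E_{-+}$$
Write $eE_{-+}=e^{2}\circ(e^{-1}E_{-+})$, where $e^{-1}\colon V^{-}\to V^{+}$ is the inverse of the isomorphism from part 1). The operator $e^{2}$ preserves both summands and commutes with $e^{-1}$. By the computation in part 1) it also commutes with $E$, and so with $E_{-+}$. It follows that $eE_{-+}$ is nilpotent. Thus $E_{+-}e$ is invertible, and so is $E_{+-}$.
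\end{proof}

\begin{nn}
\label{DERIV NN}
Operators as in Lemma \ref{LINALG} arise as follows. Let $\Lambda$ be a commutative local ring with maximal ideal $\m$ and residue field $\F_{p}$. A bounded complex $(A,d)$ of finitely generated free $\Lambda$-modules is \emph{minimal} if $dA\subseteq\m A$. Every perfect complex over $\Lambda$ is homotopy equivalent to a minimal one.

Assume that $A$ is minimal and that $de+ed=x$ for some map $e$ of degree $1$ and some $x\in\m\setminus\m^{2}$. Choose an additive map $\phi\colon\m\to\F_{p}$ such that $\phi(\m^{2})=0$ and $\phi(x)=1$. For $a\in\m$ and $b\in\Lambda$ we have $\phi(ab)=\phi(a)\bar b$, where the bar denotes reduction modulo $\m$. Applying $\phi$ to the matrix entries of $d$ we obtain an endomorphism $\phi(d)$ of $A/\m A$. It does not depend on the choice of a basis, and it satisfies
\begin{equation}
\label{DERIV}
\phi(d)\,\bar e+\bar e\,\phi(d)=1
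\end{equation}
In particular $\chi(A/\m A)=0$.
\end{nn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted complexes}
\label{TWISTED}

In this section $P$ is a non-trivial finite abelian $p$-group and $R=\Z_{p}P$. This is a local ring with residue field $\F_{p}$. We fix a minimal Jiang complex $A$ over $R$ together with a basis, and we set $V=A\otimes_{R}\F_{p}$. Our aim is to compute the torsion of $A$ over the ring $\Gamma_{P}=R/(N_{P})$. We first do it over a smaller quotient associated to one cyclic factor of $P$.

\begin{nn}
\label{RING NN}
Let $P=\langle t\rangle\times Q$, where $t$ has order $n>1$. Set
$$T=t-1,\qquad N_{t}=1+t+\dots+t^{n-1},\qquad S=R/(N_{t})$$
The ring $S$ is local, and we denote its maximal ideal by $\m$. It is free as a $\Z_{p}$-module, and $S/TS=(\Z/n)Q$. In particular $T$ divides $n$ in $S$. So $T$ is not a zero divisor in $S$, and it is invertible in $S\otimes\Q$.

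There is an epimorphism $S\to\Z_{p}[\zeta_{n}]$ sending $Q$ to $1$ and $t$ to a primitive $n$-th root of unity $\zeta_{n}$. It takes $T$ to a uniformizer, which shows that $T\in\m\setminus\m^{2}$.
\end{nn}

\begin{proposition}
\label{ONEFACTOR}
In the setting of (\ref{RING NN}) we have
$$\tau(A\otimes_{R}S)\in T^{\chi'(V)}\cdot S^{\times}$$
If the group $Q$ is non-trivial then $\chi'(V)=0$.
\end{proposition}

\begin{proof}
We divide the argument into a few steps.

\emph{Step 1. The twisting term.} Choose a map $e$ of degree $1$ such that $de+ed=T$. Let $d_{0}$ and $e_{0}$ be the matrices over $\Z_{p}Q\subseteq R$ obtained from $d$ and $e$ by substituting $t=1$. Then $d_{0}^{2}=0$ and $d_{0}e_{0}+e_{0}d_{0}=0$. We can write
$$d=d_{0}+T\partial,\qquad e=e_{0}+Te_{1}$$
for some matrices $\partial$ and $e_{1}$ over $R$. The first formula is the analog of the differential in a twisted tensor product, with $T\partial$ as the twisting term.

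From now on we work over $S$, and we write $A_{S}=A\otimes_{R}S$. We expand the identities $d^{2}=0$ and $de+ed=T$ and cancel $T$, which is allowed by (\ref{RING NN}). This gives
\begin{align}
d_{0}\partial+\partial d_{0}&=-T\partial^{2}\label{TW1}\\
\partial e_{0}+e_{0}\partial&=1-(d_{0}e_{1}+e_{1}d_{0})-T(\partial e_{1}+e_{1}\partial)\label{TW2}
\end{align}

\emph{Step 2. A splitting modulo $T$.} Let $B=A_{S}/TA_{S}$. On $B$ we have $d=d_{0}$ and $e=e_{0}$. The map $e$ anticommutes with the differential of $B$, and by \eqref{TW1} so does $\partial$. Hence $\partial e$ is a chain endomorphism of $B$ of degree $0$. Since $B$ is a finite set, Fitting's lemma gives a decomposition into subcomplexes
$$B=B^{+}\oplus B^{-}$$
such that $\partial e$ is invertible on $B^{+}$ and nilpotent on $B^{-}$. These are complexes of free modules, since $S/TS$ is a local ring.

By minimality the entries of $d_{0}$ belong to $\m$. So \eqref{TW2} shows that $\bar\partial\bar e+\bar e\bar\partial=1$ on $V$. Thus Lemma \ref{LINALG} applies with $D=\bar\partial$, and the reductions of $B^{\pm}$ modulo $\m$ are the spaces $V^{\pm}$ of that lemma.

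\emph{Step 3. The differential between the summands.} Lifting bases of $B^{+}$ and $B^{-}$ we obtain a decomposition of graded free $S$-modules
$$A_{S}=U^{+}\oplus U^{-}$$
Since $B^{-}$ is a subcomplex of $B$, the component $U^{-}\to U^{+}$ of $d$ is divisible by $T$. Write it as $T\delta$, and let $\delta_{i}\colon U^{-}_{i+1}\to U^{+}_{i}$ be the homogeneous parts of $\delta$.

We claim that $\delta$ is an isomorphism. Since $T\in\m\setminus\m^{2}$, we can apply (\ref{DERIV NN}) with $x=T$. By \eqref{DERIV} the operator $E=\phi(d)$ satisfies $E\bar e+\bar eE=1$. Its component $V^{-}\to V^{+}$ is $\phi(T\delta)=\bar\delta$. By part 3) of Lemma \ref{LINALG} the map $\bar\delta$ is an isomorphism. As $S$ is local, the same holds for $\delta$.

\emph{Step 4. Torsion.} Over $S\otimes\Q$ the map $T\delta$ is invertible. Therefore $d$ is injective on $U^{-}\otimes\Q$ and
$$A_{S}\otimes\Q=(U^{-}\otimes\Q)\oplus d(U^{-}\otimes\Q)$$
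Define a contraction $h$ to be zero on the first summand and the inverse of $d$ on the second one. Consider the basis consisting of a basis of $U^{-}$ and of its image under $d$. In this basis $d+h$ is a permutation matrix. In degree $i$ this basis is obtained from an $S$-basis of $U^{-}_{i}\oplus U^{+}_{i}$ by a block triangular matrix with determinant $\det(T\delta_{i})$. Consequently, up to a unit of $S$ we have
$$\tau(A_{S})=\prod_{i}\det(T\delta_{i})^{(-1)^{i}}=T^{\chi(V^{+})}\prod_{i}\det(\delta_{i})^{(-1)^{i}}$$
By Step 3 the last product is a unit of $S$, and by Lemma \ref{LINALG} we have $\chi(V^{+})=\chi'(V)$. This proves the first statement.

\emph{Step 5. A second cyclic factor.} Assume that $Q\neq1$, and let $u$ generate a non-trivial cyclic direct factor of $Q$. There is an epimorphism $(\Z/n)Q\to\F_{p}[y]/(y^{2})$ that sends $u$ to $1+y$. So $u-1$ does not belong to the square of the maximal ideal of $(\Z/n)Q$.

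The complex $B^{+}$ is minimal over this ring. It is a direct summand of the Jiang complex $B$, so $u-1$ is null-homotopic on it. Applying (\ref{DERIV NN}) to $B^{+}$ with $x=u-1$ we obtain $\chi(V^{+})=0$, i.e. $\chi'(V)=0$.
\end{proof}

It remains to assemble the information coming from different cyclic factors.

\begin{lemma}
\label{GLUE}
Let $P=\langle t_{1}\rangle\times\dots\times\langle t_{r}\rangle$ with all $t_{i}\neq1$, and let $S_{i}=R/(N_{t_{i}})$. If the image of an element $x\in\Gamma_{P}\otimes\Q$ in $S_{i}\otimes\Q$ belongs to $S_{i}$ for each $i$, then $x\in\Gamma_{P}$.
\end{lemma}

\begin{proof}
Let $n_{i}$ be the order of $t_{i}$ and let $T_{i}=t_{i}-1$. We have
$$\F_{p}P=\F_{p}[T_{1},\dots,T_{r}]/(T_{1}^{n_{1}},\dots,T_{r}^{n_{r}})$$
In this ring $N_{t_{i}}=T_{i}^{n_{i}-1}$ and $N_{P}=\prod_{i}T_{i}^{n_{i}-1}$. Inspection of monomials shows that the intersection of the ideals $(N_{t_{i}})$ is $(N_{P})$. In other words, the map $\Gamma_{P}\to\prod_{i}S_{i}$ is injective modulo $p$. It is a map of finitely generated free $\Z_{p}$-modules, so it is split injective over $\Z_{p}$. The lemma follows.
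\end{proof}

\begin{proposition}
\label{LOCAL}
If $P$ is cyclic with a generator $t$ then $\ft(A\otimes_{R}\Gamma_{P})$ is generated by $(t-1)^{\chi'(V)}$. If $P$ is not cyclic then $\ft(A\otimes_{R}\Gamma_{P})=\Gamma_{P}$ and $\chi'(V)=0$.
\end{proposition}

\begin{proof}
In the cyclic case $\Gamma_{P}=S$, and the statement is Proposition \ref{ONEFACTOR}. Otherwise decompose $P$ as in Lemma \ref{GLUE}, with $r\geq2$, and let $\tau=\tau(A\otimes_{R}\Gamma_{P})$. By Proposition \ref{ONEFACTOR} we have $\chi'(V)=0$, and for each $i$ the image $\tau(A\otimes_{R}S_{i})$ of $\tau$ is a unit of $S_{i}$. Applying Lemma \ref{GLUE} to $\tau$ and to $\tau^{-1}$ we obtain that $\tau$ is a unit of $\Gamma_{P}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The finiteness obstruction}
\label{OBSTR}

We can now give

\begin{proof}[Proof of Theorem \ref{MAIN2}]
Let $C$ be the Jiang complex associated to $X$ in (\ref{CHAINS NN}), and let $C_{\Gamma}=C\otimes_{\Z\pi}\Gamma$. This complex is rationally acyclic, and by \eqref{DET}
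$$\rho(w(X))=[\Det(C_{\Gamma})]=-[\ft(C_{\Gamma})]$$
So for the formula \eqref{FORMULA} it suffices to prove the equality of fractional ideals
\begin{equation}
\label{IDEALS}
\ft(C_{\Gamma})=\prod_{p\in\CC(\pi)}\fl_{p}^{\,\chi'_{p}(X)}
\end{equation}
This can be checked after completing at each prime $p$, and then separately over the two factors in \eqref{DECOMP}.

Over $\Gamma'$ every Jiang complex is contractible, so both sides of \eqref{IDEALS} give the unit ideal. If the Sylow subgroup $P$ is trivial there is nothing more to check.

Otherwise let $A$ be a minimal complex homotopy equivalent to $C\otimes_{\Z\pi}\Z_{p}P$. It is a Jiang complex. By minimality
$$A\otimes_{\Z_{p}P}\F_{p}\cong H_{*}(C\otimes_{\Z\pi}\F_{p})=H_{*}(X;\F_{p})$$
Proposition \ref{LOCAL} computes the left hand side of \eqref{IDEALS} over $\Gamma_{P}$. It is generated by $(t-1)^{\chi'_{p}(X)}$ if $P=\langle t\rangle$, and it is the unit ideal if $P$ is not cyclic. By (\ref{LOCAL NN}) the right hand side is the same. Proposition \ref{LOCAL} also shows that $\chi'_{p}(X)=0$ if $P$ is not cyclic.
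\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Realization of obstructions}
\label{REAL}

The spaces in Theorem \ref{MAIN3} will be obtained by mixing quotients of a single simply connected homotopy type, using a different action at each prime. The main point is that one homotopy type can carry free circle actions whose orbit spaces have different Euler characteristics.

\begin{nn}
\label{WEDGE NN}
Let $c(s)$ be a polynomial divisible by $s^{2}$ with non-negative integer coefficients. Denote by $W(c)$ the wedge of spheres with the reduced Poincar\'e polynomial $c(s)$. Let $K$ be a torus or a sphere, with Poincar\'e polynomial $f_{K}$, and assume that $K$ is a subcomplex of a space $Y_{0}$ whose inclusion is null-homotopic. Identifying $K$ with $K\times\{\ast\}\subseteq K\times W(c)$ we have
$$Y_{0}\cup_{K}(K\times W(c))\simeq Y_{0}\vee(K_{+}\wedge W(c))\simeq Y_{0}\vee W(f_{K}\cdot c)$$
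The second equivalence holds since the suspension of $K$ is a wedge of spheres.
\end{nn}

\begin{lemma}
\label{MODELS}
Let $a_{p}\in\Z$ for $p\in\CC(\pi)$. There exists a simply connected finite complex $Y$, and for each prime $p$ dividing $|\pi|$ a finite complex $Z_{p}$, such that:
\begin{enumerate}
\item $Z_{p}$ is a Jiang space whose fundamental group is the Sylow $p$-subgroup $P$ of $\pi$;
\item the universal cover of $Z_{p}$ is homotopy equivalent to $Y$;
\item $\chi'_{p}(Z_{p})=a_{p}$ if $p\in\CC(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r\geq2$ so that $\pi$ embeds in the torus $\mathbb{T}=(S^{1})^{r}$. This torus acts freely, coordinatewise, on $Y_{0}=(S^{5})^{r}$. Choose an integer $M\geq0$ such that $M\geq|a_{p}|$ for all $p\in\CC(\pi)$, and set
$$c(s)=M(s^{2}+s^{3}+s^{4}+s^{5}),\qquad Y=Y_{0}\vee W\big((1+s)^{r}c(s)\big)$$
For each $p$ we will construct a finite complex $Y_{p}\simeq Y$ with a free action of a torus containing $P$, and we will take $Z_{p}=Y_{p}/P$. Such a quotient is a Jiang space. Indeed, each $g\in P$ can be joined to the identity by a path in the torus. This path gives a homotopy from the identity map of $Z_{p}$ to itself with trace $g$.

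If $P$ is not cyclic, identify $\mathbb{T}$ with an orbit in $Y_{0}$ and set
$$Y_{p}=Y_{0}\cup_{\mathbb{T}}(\mathbb{T}\times W(c))$$
The torus $\mathbb{T}$ acts freely on this space. The orbit is null-homotopic in $Y_{0}$, so $Y_{p}\simeq Y$ by (\ref{WEDGE NN}).

If $P$ is cyclic, embed it in the first circle factor of $\mathbb{T}$. The first factor $S^{5}$ of $Y_{0}$ contains spheres $S^{1}\subseteq S^{3}$ that are invariant under this circle and null-homotopic in $Y_{0}$. Define
$$c_{3}(s)=\begin{cases}a_{p}s^{3}&\text{if }a_{p}\geq0\\ -a_{p}s^{2}&\text{if }a_{p}<0\end{cases}
\qquad\quad c_{1}(s)=(1+s)^{r-1}c(s)-(1-s+s^{2})\,c_{3}(s)$$
By the choice of $M$ both polynomials have non-negative coefficients. They are divisible by $s^{2}$ and they satisfy
$$(1+s)\,c_{1}(s)+(1+s^{3})\,c_{3}(s)=(1+s)^{r}c(s)$$
Set
$$Y_{p}=Y_{0}\cup_{S^{1}}(S^{1}\times W(c_{1}))\cup_{S^{3}}(S^{3}\times W(c_{3}))$$
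The circle acts freely on $Y_{p}$, and $Y_{p}\simeq Y$ by (\ref{WEDGE NN}).

It remains to verify 3). The space $Z_{p}$ retracts onto $Y_{0}/P=(S^{5}/P)\times(S^{5})^{r-1}$, and the quotient by this subspace is
$$\big((S^{1}/P)_{+}\wedge W(c_{1})\big)\vee\big((S^{3}/P)_{+}\wedge W(c_{3})\big)$$
So the mod $p$ Poincar\'e polynomial of $Z_{p}$ is
$$(1+s+\dots+s^{5})(1+s^{5})^{r-1}+(1+s)\,c_{1}(s)+(1+s+s^{2}+s^{3})\,c_{3}(s)$$
The first summand has a multiple root at $-1$. Also, the definition of $c_{1}$ gives $c_{1}(-1)=-3c_{3}(-1)$. Differentiating we obtain
$$\chi'_{p}(Z_{p})=c_{1}(-1)+2c_{3}(-1)=-c_{3}(-1)=a_{p}$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN3}]
Let $Y$ and $Z_{p}$ be as in Lemma \ref{MODELS}. Each $Z_{p}$ is a simple space, and its universal covering map is a rational equivalence. So we can identify the rationalization of $Z_{p}$ with $Y_{\Q}$.

For $k>0$ prime to $|\pi|$ let $Y^{k}=Y\vee M(\Z/k,2)$, where $M(\Z/k,2)$ is the Moore space. In particular $Y^{1}=Y$. Collapsing the Moore space identifies the rationalization of $Y^{k}$ with $Y_{\Q}$. Let $X^{k}$ be the homotopy fiber product over $Y_{\Q}$ of the space $Y^{k}[1/|\pi|]$ and of the spaces $(Z_{p})_{(p)}$ for all $p$ dividing $|\pi|$.

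By (\ref{MIX NN}) the space $X^{k}$ is nilpotent and finitely dominated. It has fundamental group $\pi$, and $X^{k}_{(p)}\simeq(Z_{p})_{(p)}$ for each $p$ dividing $|\pi|$. It follows that $\chi'_{p}(X^{k})=a_{p}$ for $p\in\CC(\pi)$. Next, apply (\ref{GOTT NN}) to both $X^{k}$ and $Z_{p}$. We obtain that $G_{1}(X^{k})$ maps onto every Sylow subgroup of $\pi$, so $X^{k}$ is a Jiang space.

By Theorem \ref{MAIN2} we have $\rho(w(X^{1}))=\rho(x)$, and so
$$w(X^{1})-x\in\Sw(\pi)$$
The inclusion $Y\to Y^{k}$ induces a map $X^{1}\to X^{k}$. It is an equivalence at each prime dividing $|\pi|$, and after inverting $|\pi|$ it is the localization of $Y\to Y^{k}$. Hence the relative homology of the universal covers is $\Z/k$, concentrated in degree $2$. It is a quotient of the second homology group of the universal cover of $X^{k}$, so $\pi$ acts on it trivially. This module has the projective resolution
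$$0\to k\Z\pi+I\to\Z\pi\to\Z/k\to0$$
By additivity of the finiteness obstruction we obtain
$$w(X^{k})=w(X^{1})-[k\Z\pi+I]$$
By (\ref{SWAN NN}) we can choose $k$ so that $[k\Z\pi+I]=w(X^{1})-x$. The space $X=X^{k}$ then has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN1}]
The condition is necessary by Theorem \ref{MAIN2} and sufficient by Theorem \ref{MAIN3}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclic fundamental groups}
\label{CYCLIC}

Our last goal is to decide when the classes $[\fl_{p}]$ can be non-zero. If $\pi$ is cyclic with a generator $t$ then $I\Gamma=(t-1)\Gamma$, and comparing completions we obtain $\prod_{p}\fl_{p}=(t-1)\Gamma$. Thus in this case
\begin{equation}
\label{RELATION}
\sum_{p\in\CC(\pi)}[\fl_{p}]=0
\end{equation}
We will show that the individual summands need not vanish.

\begin{lemma}
\label{SIGN}
Let $\pi=\Z/pq$, where $p$ and $q$ are distinct odd primes. If $a[\fl_{p}]+b[\fl_{q}]=0$ in $\Pic(\Gamma)$ then $a\equiv b\pmod 2$.
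\end{lemma}

\begin{proof}
By \eqref{RELATION} it is enough to show that if $\fl_{p}^{\,a}=u\Gamma$ for some $a\geq0$ and $u\in\Gamma$, then $a$ is even. Let $t$ generate $\pi$. Let $u_{p}$, $u_{q}$, $u_{pq}$ be the images of $u$ under the homomorphisms sending $t$ to $\zeta_{p}$, $\zeta_{q}$ and $\zeta_{p}\zeta_{q}$, respectively. The ideal $\fl_{p}=(t-1,p)$ generates the ideal $(1-\zeta_{p})$ of $\Z[\zeta_{p}]$, and the unit ideals of $\Z[\zeta_{q}]$ and $\Z[\zeta_{pq}]$. So $u_{q}$ and $u_{pq}$ are units, and $u_{p}$ is the product of $(1-\zeta_{p})^{a}$ and a unit.

The quotient of a unit of a cyclotomic field by its complex conjugate is a root of unity. For $\Q(\zeta_{p})$ with $p$ an odd prime it is a power of $\zeta_{p}$ \cite[Ch.~1]{Wash}. Also, $1-\zeta_{p}=-\zeta_{p}(1-\bar\zeta_{p})$. Therefore
$$u_{pq}=\epsilon\,\omega\,\bar u_{pq},\qquad u_{q}=\omega'\,\bar u_{q},\qquad u_{p}=(-1)^{a}\omega''\,\bar u_{p}$$
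where $\epsilon=\pm1$ and $\omega,\omega',\omega''$ are $pq$-th roots of unity.

In the ring $\Z[\zeta_{pq}]/(1-\zeta_{p})$ the elements $u_{pq}$ and $u_{q}$ are equal and invertible, and so are their conjugates. Hence $\epsilon\omega=\omega'$ in this ring. Raising to the power $pq$ we get $\epsilon\equiv1\pmod p$, so $\epsilon=1$. In the ring $\Z[\zeta_{pq}]/(1-\zeta_{q})$ the same argument applied to $u_{pq}$ and $u_{p}$ gives $\epsilon=(-1)^{a}$. Thus $a$ is even.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR2}]
Notice that $\chi'_{p}(X)$ is congruent modulo $2$ to the left hand side of \eqref{CONG}, and similarly for $q$. We may assume that $p\neq q$. Choose an epimorphism $\pi\to\Z/pq$. It induces a homomorphism from $\Gamma$ to the corresponding ring for $\Z/pq$. If $\ell\in\CC(\pi)$, then the image of $\fl_{\ell}$ generates the ideal of the same name when $\ell\in\{p,q\}$, and the unit ideal otherwise.

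Assume that $w(X)=0$, and push the formula \eqref{FORMULA} forward along this homomorphism. Since $\chi'_{\ell}(X)=0$ when the Sylow $\ell$-subgroup is not cyclic, we obtain
$$\chi'_{p}(X)[\fl_{p}]+\chi'_{q}(X)[\fl_{q}]=0$$
in the Picard group associated to $\Z/pq$. Lemma \ref{SIGN} now gives \eqref{CONG}.

Next, let $\pi=\Z/15$, let $g\in\pi$ have order $5$, and let $u=1+g+g^{-1}\in\Gamma$. The value of $u$ is a unit at each character of order $5$ or $15$, and it is $3$ at each character of order $3$. So the only maximal ideal of $\Gamma$ containing $u$ is $\fl_{3}$. The completion of $\Gamma$ at this ideal is $\Z_{3}[\zeta_{3}]$, where $u=3$ generates the square of the maximal ideal. Thus $\fl_{3}^{2}=u\Gamma$. By \eqref{FORMULA} and \eqref{RELATION} we have
$$\rho(w(X))=\big(\chi'_{5}(X)-\chi'_{3}(X)\big)[\fl_{3}],\qquad 2[\fl_{3}]=0$$
Since $\Sw(\pi)=0$ the map $\rho$ is injective, so \eqref{CONG} implies that $w(X)=0$. Finally, Theorem \ref{MAIN3} with $a_{3}=1$ and $a_{5}=0$ provides a space for which \eqref{CONG} fails.
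\end{proof}

\begin{proof}[Proof of Corollary \ref{COR1}]
Let $\pi$ be a $p$-group. Either $\CC(\pi)$ is empty, or $\pi$ is cyclic and $[\fl_{p}]=0$ by \eqref{RELATION}. In both cases Theorem \ref{MAIN1} gives $J(\pi)=\ker\rho=\Sw(\pi)$. In particular $J(\pi)=0$ if $\pi$ is cyclic of prime power order.

Assume now that $\pi$ has odd order and is not cyclic of prime power order. If $\pi$ is not cyclic then it maps onto $\Z/p\times\Z/p$ for some odd prime $p$. The description of Swan modules in (\ref{SWAN NN}) shows that $\Sw(\pi)$ maps onto $\Sw(\Z/p\times\Z/p)\neq0$, and so $J(\pi)\neq0$. If $\pi$ is cyclic then its order is divisible by distinct odd primes $p$ and $q$. Theorem \ref{MAIN3} gives a finitely dominated Jiang space with $\chi'_{p}=1$ and $\chi'_{q}=0$. By Corollary \ref{COR2} this space is not homotopy finite.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix A: Localization and mixing}
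\label{APP}

We record here the standard facts about localizations of nilpotent spaces that were used in Section \ref{REAL}.

\begin{nn}
\label{MIX NN}
Let $\mathcal{P}$ be a finite set of primes and let $n$ be their product. Suppose that $Y'$ and $Z_{p}$, for $p\in\mathcal{P}$, are nilpotent finite complexes whose rationalizations are identified with one simply connected rational space $Y_{\Q}$. Let $X$ be the homotopy fiber product over $Y_{\Q}$ of $Y'[1/n]$ and of the spaces $(Z_{p})_{(p)}$. Then $X$ is a connected nilpotent space, and the projections induce equivalences
$$X[1/n]\simeq Y'[1/n],\qquad X_{(p)}\simeq(Z_{p})_{(p)}\quad(p\in\mathcal{P})$$
See \cite{Zab} and \cite[Ch.~II]{HMR}. The group $H=\bigoplus_{i}H_{i}(X;\Z)$ is finitely generated, because $H[1/n]$ and the finitely many groups $H_{(p)}$ are finitely generated over the corresponding localizations of $\Z$. By a theorem of Mislin \cite{Mis}, a nilpotent space with finitely generated total integral homology is finitely dominated. So $X$ is finitely dominated.
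\end{nn}

\begin{nn}
\label{GOTT NN}
Let $X$ be a finitely dominated nilpotent space with a finite abelian fundamental group. Then $G_{1}(X_{(p)})$ is the image of $G_{1}(X)$ in $\pi_{1}X_{(p)}$ (compare \cite{Lang}).

Indeed, $G_{1}(X)$ is the image of the evaluation homomorphism
$$\pi_{1}(\Map(X,X),\mathrm{id})\to\pi_{1}X$$
If $K$ is a finite complex, then the map $\Map(K,X)\to\Map(K,X_{(p)})$ restricts to a $p$-localization on each path component \cite[Thm.~II.3.11]{HMR}. This property passes to homotopy retracts of $K$. Therefore
$$\Map(X,X)\to\Map(X,X_{(p)})\simeq\Map(X_{(p)},X_{(p)})$$
induces $p$-localization on the fundamental groups based at the identity maps. These groups are abelian and the above map commutes with evaluation. The claim follows since localization of abelian groups preserves images.
\end{nn}

\end{document}
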